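\documentclass[11pt, a4paper]{amsart}

\usepackage{tikz}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{hyperref}

\hypersetup{colorlinks=true,linkcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\lip}{\textnormal{Lip}(S^1)}
\newcommand{\Lip}{\textnormal{Lip}(S^{n-1})}
\newcommand{\Lc}{\mathcal{L}_c(\mathbb{R})}

\begin{document}

\title[A short proof for valuations on $\lip$]{A short proof of the integral
representation for valuations on Lipschitz functions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colesanti, Pagnini, Tradacete and Villanueva proved that continuous and rotation
invariant valuations on the Lipschitz functions over the circle are given, on
piecewise linear functions, by an integral. We present a short and elementary proof
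of their theorem. An averaging argument moves the problem to the real line, where the
kernel appears as the derivative of a function of one variable. The absolute
continuity of this function follows from comparing a ramp with a zigzag.
\end{abstract}

\subjclass[2010]{52B45, 26A16, 26A46}

\keywords{Valuations on function spaces, Lipschitz functions, integral
representation, absolute continuity}

\maketitle

\tableofcontents

\section{Introduction and preliminaries}

A real function $V$ on a family of sets is called a \textit{valuation} when
$V(A\cup B)+V(A\cap B)=V(A)+V(B)$ whenever the four sets belong to the family. The
model classification result is Hadwiger's theorem on convex bodies \cite{Hadwiger}
(see also \cite[Chapter 6]{Schneider}). On a lattice of functions, union and
intersection give way to the pointwise maximum $\vee$ and minimum $\wedge$, and the
defining identity becomes
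$$
V(f\vee g)+V(f\wedge g)=V(f)+V(g).
$$
Valuations of this kind have been studied on $L^p$ spaces \cite{Tsang}, Sobolev
spaces \cite{Ludwig, Ma}, convex functions \cite{CLM}, continuous functions
\cite{Villanueva} and Banach lattices \cite{TV}. For the space $\Lip$ of Lipschitz
functions on the sphere, the papers \cite{CPTV1, CKP} deal with valuations which are
unchanged by the addition of linear functions. We are concerned here with the main
theorem of Colesanti, Pagnini, Tradacete and Villanueva in \cite{CPTV2}, which does
without this assumption in the case of the circle.

We regard the elements of $\lip$ as $2\pi$-periodic Lipschitz functions on $\R$, and
write $\mathcal L(S^1)$ for the piecewise linear ones. Our conventions are those of
\cite{CPTV2}. Thus $\R_+=[0,+\infty)$, the measure $dH^1(t)=dt/2\pi$ has total mass
one on $S^1$, and $V:\lip\longrightarrow\R$ is \textit{rotation invariant} if it is
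invariant under the whole group $\mathbf O(2)$, that is,
$$
V(f(s+\cdot))=V(f(s-\cdot))=V(f)\qquad\text{for all } f\in\lip,\ s\in\R.
$$
The notation $f_k\overset\tau\rightarrow f$ means that $f_k\rightarrow f$ uniformly,
$\sup_k\|f_k'\|_\infty<\infty$ and $f_k'\rightarrow f'$ a.e., and $V$ is
\textit{$\tau$-continuous} if $V(f_k)\rightarrow V(f)$ along all such sequences. The
result reads as follows.

\begin{restatable}[Colesanti, Pagnini, Tradacete, Villanueva]{theorem}{main}
\label{t:main}
For every $\tau$-continuous and rotation invariant valuation
$V:\lip\longrightarrow\R$ there is a function $K:\R\times\R_+\longrightarrow\R$, with
$K(\cdot,\gamma)$ Borel for each $\gamma\in\R_+$, such that
$$
V(f)=\int_0^{2\pi}K(f(t),|f'(t)|)\,dH^1(t)\qquad\text{for all } f\in\mathcal L(S^1).
$$
Consequently, if $f\in\lip$, $f_i\in\mathcal L(S^1)$ and
$f_i\overset\tau\rightarrow f$, then
$$
V(f)=\lim_{i\rightarrow\infty}\int_0^{2\pi}K(f_i(t),|f_i'(t)|)\,dH^1(t).
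$$
\end{restatable}

The proof in \cite{CPTV2}, the only one we are aware of, attaches to each
$g\in\mathcal L(S^1)$ a signed measure on the circle, and identifies its
Radon-Nikodym derivative by means of saw functions. Most of the work goes into
showing that this measure is absolutely continuous. That step relies on the
boundedness of $V$ on norm-bounded sets, an estimate on outer parallel bands, and the
construction of a family of control measures. The argument below needs none of these.
Beyond basic calculus and integration, it uses two textbook facts
\cite[Theorems 3.12 and 7.20]{Rudin}: a sequence converging in $L^1$ has a subsequence
converging a.e.\ to the same limit, and an absolutely continuous function on a compact
interval is differentiable a.e.\ and is an indefinite Lebesgue integral of its
derivative.

The proof has two steps. In Section \ref{s:line} we slide a window of length $\pi$
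along a function on $\R$, fold the part in the window into a function on $S^1$, and
integrate the values of the valuation over all positions of the window. This gives a
functional $\Phi$ on the line which is additive under cutting and invariant under
isometries, and from which the valuation can be recovered. Everything is thereby
reduced to ramps, and on a ramp of slope $\gamma$ going from level $a$ to level $b$
the value of $\Phi$ has the form $F_\gamma(b)-F_\gamma(a)$. In Section \ref{s:kernel}
we make a ramp double back over a family of intervals of levels. This changes $\Phi$
by exactly twice the total increment of $F_\gamma$ on those intervals, and it is a
small perturbation when their total length is small. So the continuity of $V$ gives
the absolute continuity of $F_\gamma$, and we can take
$K(\lambda,\gamma)=V(\lambda)+\gamma F_\gamma'(\lambda)$. Section
\ref{s:representation} concludes with a change of variables.

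Four elementary devices are borrowed from \cite{CPTV2}, and are proved again where
they are used: subtracting the flat component (Section 5 there), freezing a function
outside an interval (Section 6), symmetrizing by a reflection (Section 8), and passing
from a.e.\ convergence to $L^1$ convergence of the derivatives (Section 2). What we add
is the averaging over windows and the zigzag comparison. Averaging to gain invariance
is of course a classical idea, and describing a valuation through functions of the
level, read off from simple test functions, is familiar from \cite{Ma, CLM}. We also
mention the much earlier work of Marcus and Mizel \cite{MM}, who characterized the
functionals $\int g(u,u')$ with continuous $g$ on Sobolev spaces of one variable. No
result from these papers is used.

\section{The averaged functional $\Phi$ on the real line}\label{s:line}

From now on, $V$ is as in Theorem \ref{t:main}, and real numbers are identified with
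constant functions. The function $\eta(\lambda)=V(\lambda)$ is continuous, and
$\eta(x\vee y)+\eta(x\wedge y)=\eta(x)+\eta(y)$ for $x,y\in\R$. Hence
\begin{equation}\label{eq:W}
W(f)=V(f)-\int_0^{2\pi}\eta(f(t))\,dH^1(t)
\end{equation}
is a $\tau$-continuous and rotation invariant valuation on $\lip$ which vanishes on
constants. The valuation property will only be used in the following form: if
$f_1,f_2,g_1,g_2\in\lip$ satisfy $\{f_1(t),f_2(t)\}=\{g_1(t),g_2(t)\}$ for every $t$,
then the two pairs have the same maximum and the same minimum, so
\begin{equation}\label{eq:exchange}
W(f_1)+W(f_2)=W(g_1)+W(g_2).
\end{equation}

Let $\rho(t)=\operatorname{dist}(t,2\pi\mathbb Z)$, which folds the circle onto
$[0,\pi]$. For a Lipschitz function $u:\R\longrightarrow\R$ and $s\in\R$, the function
$t\mapsto u(s+\rho(t))$ belongs to $\lip$, and we set
$$
W_s(u)=W(u(s+\rho)).
$$
This number depends only on the restriction of $u$ to the window $[s,s+\pi]$, and it
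is zero if $u$ is constant there. As $s-\rho(t)=s-\pi+\rho(t+\pi)$, invariance under
the rotation by $\pi$ gives
\begin{equation}\label{eq:reverse}
W(u(s-\rho))=W_{s-\pi}(u).
\end{equation}

For $a\leq b$, let $u_{a,b}$ be the function equal to $u(a)$ on $(-\infty,a]$, to $u$
on $[a,b]$, and to $u(b)$ on $[b,+\infty)$. If $a\leq b\leq c$, then
$\{u_{a,b}(t),u_{b,c}(t)\}=\{u_{a,c}(t),u(b)\}$ for every $t\in\R$, and
\eqref{eq:exchange} yields
\begin{equation}\label{eq:cut}
W_s(u_{a,b})+W_s(u_{b,c})=W_s(u_{a,c}).
\end{equation}

Denote by $\Lc$ the set of continuous piecewise linear functions on $\R$, with
finitely many pieces, whose derivative has compact support. We say that
$u_k\rightarrow u$ \textit{in} $\Lc$ if
$$
\|u_k-u\|_\infty+\|u_k'-u'\|_{L^1(\R)}\rightarrow0
$$
and there is $M>0$ such that $|u_k'|\leq M\chi_{[-M,M]}$ a.e., for every $k$.

\begin{lemma}\label{l:continuity}
For $u\in\Lc$, the function $s\mapsto W_s(u)$ is continuous and compactly supported.
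If $u_k\rightarrow u$ in $\Lc$, then
$\int_\R W_s(u_k)\,ds\rightarrow\int_\R W_s(u)\,ds$.
\end{lemma}

\begin{proof}
Let $u_k\rightarrow u$ in $\Lc$, with constant $M$, and let $s_k\rightarrow s$. Since
$u$ is Lipschitz and $u'$ is a step function, the functions $g_k=u_k(s_k+\rho)$
converge uniformly to $g=u(s+\rho)$, and
$$
\int_0^{2\pi}|g_k'-g'|\,dt\leq
2\|u_k'-u'\|_{L^1(\R)}+2\int_0^\pi|u'(s_k+t)-u'(s+t)|\,dt\rightarrow0.
$$
Also, $|g_k'|\leq M$ a.e. Thus every subsequence of $(g_k)$ has a further subsequence
which $\tau$-converges to $g$, and so
\begin{equation}\label{eq:joint}
W_{s_k}(u_k)\rightarrow W_s(u).
\end{equation}

The case $u_k=u$ shows that $s\mapsto W_s(u)$ is continuous. Both $W_s(u_k)$ and
$W_s(u)$ vanish for $s\notin[-M-\pi,M]$. On this interval $W_s(u_k)\rightarrow W_s(u)$
uniformly: otherwise $|W_{s_k}(u_k)-W_{s_k}(u)|\geq\varepsilon>0$ along a subsequence,
for points $s_k$ converging to some $s$, whereas both terms tend to $W_s(u)$ by
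\eqref{eq:joint}. Hence the integrals converge.
\end{proof}

\begin{definition}
For $u\in\Lc$, let
$$
\Phi(u)=\int_\R W_s(u)\,ds.
$$
\end{definition}

The functional $\Phi$ vanishes on constants, and by Lemma \ref{l:continuity} it is
continuous with respect to convergence in $\Lc$. Its remaining properties are
collected next.

\begin{lemma}\label{l:Phi}
The following identities hold.
\begin{enumerate}
\item[(i)] $\Phi(u_{a,b})+\Phi(u_{b,c})=\Phi(u_{a,c})$, if $a\leq b\leq c$ and the
Lipschitz function $u$ is piecewise linear on $[a,c]$.
\item[(ii)] $\Phi(u(c+\cdot))=\Phi(u(c-\cdot))=\Phi(u)$, for $u\in\Lc$ and $c\in\R$.
\item[(iii)] $\Phi(f_{0,2\pi})=2\pi W(f)$, for $f\in\mathcal L(S^1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), integrate \eqref{eq:cut} with respect to $s$. For (ii), integrate the
identities $W_s(u(c+\cdot))=W_{c+s}(u)$ and $W_s(u(c-\cdot))=W_{c-s-\pi}(u)$, the
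second of which comes from \eqref{eq:reverse}.

We turn to (iii). As $\rho(t)\equiv\pm t$ modulo $2\pi$ and $f$ is periodic,
$$
\{f(s+t),f(s-t)\}=\{f(s+\rho(t)),f(s-\rho(t))\}
$$
for all $s,t$. Rotation invariance, \eqref{eq:exchange} and \eqref{eq:reverse} then
give
\begin{equation}\label{eq:halves}
2W(f)=W_s(f)+W_{s-\pi}(f).
\end{equation}
Put $u=f_{0,2\pi}$ and let $s\in[0,\pi]$. Then $W_s(u)=W_s(f)$, because
$[s,s+\pi]\subset[0,2\pi]$. Moreover $u(2\pi+\cdot)=f_{-2\pi,0}$ by periodicity, so
\eqref{eq:cut} shows that
\begin{align*}
W_{s+\pi}(u)+W_{s-\pi}(u)&=W_{s-\pi}(f_{-2\pi,0})+W_{s-\pi}(f_{0,2\pi})\\
&=W_{s-\pi}(f_{-2\pi,2\pi})=W_{s-\pi}(f).
\end{align*}
Since $s\mapsto W_s(u)$ vanishes outside $[-\pi,2\pi]$, we conclude from
\eqref{eq:halves} that
\[
\Phi(u)=\int_0^\pi\big(W_{s-\pi}(u)+W_s(u)+W_{s+\pi}(u)\big)\,ds
=\int_0^\pi 2W(f)\,ds=2\pi W(f).\qedhere
\]
\end{proof}

\section{Ramps, zigzags and the kernel $K(\lambda,\gamma)$}\label{s:kernel}

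For $\gamma>0$ and $a\leq b$, consider the \textit{ramp}
$$
r_\gamma^{a,b}(t)=(\gamma t\vee a)\wedge b,\qquad t\in\R.
$$
Lemma \ref{l:Phi}(i), applied to $t\mapsto\gamma t$, gives
$\Phi(r_\gamma^{a,b})+\Phi(r_\gamma^{b,c})=\Phi(r_\gamma^{a,c})$ for $a\leq b\leq c$.
Therefore, if we set
$$
F_\gamma(\lambda)=\begin{cases}
\Phi(r_\gamma^{0,\lambda})&\text{if }\lambda\geq0,\\
-\Phi(r_\gamma^{\lambda,0})&\text{if }\lambda<0,
\end{cases}
$$
then $\Phi(r_\gamma^{a,b})=F_\gamma(b)-F_\gamma(a)$ for all $a\leq b$. More generally,
suppose that $u$ is affine on $[c,d]$ with slope $\pm\gamma$, and maps $[c,d]$ onto
$[a,b]$. Then $u_{c,d}$ is the composition of $r_\gamma^{a,b}$ with a translation or a
reflection of $\R$, so by Lemma \ref{l:Phi}(ii)
\begin{equation}\label{eq:piece}
\Phi(u_{c,d})=F_\gamma(b)-F_\gamma(a).
\end{equation}

The next lemma is the heart of the proof.

\begin{lemma}\label{l:ac}
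For each $\gamma>0$, the function $F_\gamma$ is absolutely continuous on every compact
interval $[a,b]$.
\end{lemma}

\begin{proof}
Let $r=r_\gamma^{a,b}$. Given a family of intervals $[a_i,b_i]$ with
$$
a\leq a_1<b_1\leq a_2<b_2\leq\ldots\leq a_m<b_m\leq b,
$$
write
$$
\delta=\sum_{i=1}^m(b_i-a_i),\qquad
\Delta=\sum_{i=1}^m\big(F_\gamma(b_i)-F_\gamma(a_i)\big).
$$
Let $z\in\Lc$ be the \textit{zigzag} which, like $r$, is equal to $a$ until time
$a/\gamma$, then follows with slopes $\pm\gamma$ the itinerary
$$
a\nearrow b_1\searrow a_1\nearrow b_2\searrow a_2\nearrow\cdots\nearrow b_m
\searrow a_m\nearrow b,
$$
and is equal to $b$ afterwards.

\begin{center}
\begin{tikzpicture}[xscale=1.35]
\fill[gray!15] (-1,0.8) rectangle (5.6,1.2);
\fill[gray!15] (-1,2) rectangle (5.6,2.4);
\draw (-1,-0.3) -- (-1,3.3);
\draw[thick,dashed] (-1,0) -- (0,0) -- (3,3) -- (5.6,3);
\draw[thick,blue] (-1,0) -- (0,0) -- (1.2,1.2) -- (1.6,0.8) -- (3.2,2.4)
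  -- (3.6,2) -- (4.6,3) -- (5.6,3);
\draw (-1,0) node[anchor=east] {$\scriptstyle a$};
\draw (-1,0.8) node[anchor=east] {$\scriptstyle a_1$};
\draw (-1,1.2) node[anchor=east] {$\scriptstyle b_1$};
\draw (-1,2) node[anchor=east] {$\scriptstyle a_2$};
\draw (-1,2.4) node[anchor=east] {$\scriptstyle b_2$};
\draw (-1,3) node[anchor=east] {$\scriptstyle b$};
\draw (1.5,1.65) node[anchor=east] {$r$};
\draw[blue] (2.45,1.55) node[anchor=west] {$z$};
\end{tikzpicture}
\end{center}

We compute $\Phi(z)$ leg by leg, using Lemma \ref{l:Phi}(i) and \eqref{eq:piece}. The
descending legs contribute $\Delta$, and the ascending ones contribute
$F_\gamma(b)-F_\gamma(a)+\Delta$. Thus
\begin{equation}\label{eq:zigzag}
\Phi(z)-\Phi(r)=2\Delta.
\end{equation}

On the other hand, $z$ spends a total time $\delta/\gamma$ descending, and completes
its itinerary at time $(b+2\delta)/\gamma$. Away from the descending legs and from
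$[b/\gamma,(b+2\delta)/\gamma]$ we have $z'=r'$ a.e. Since $z=r$ near $-\infty$, this
gives
$$
\|z-r\|_\infty\leq\|z'-r'\|_{L^1(\R)}\leq2\gamma\cdot\frac{3\delta}{\gamma}=6\delta.
$$
Moreover $\delta\leq b-a$, so $|z'|\leq M\chi_{[-M,M]}$ a.e., with $M$ depending only
on $a$, $b$ and $\gamma$. Hence, along any sequence of families with
$\delta\rightarrow0$, the zigzags converge to $r$ in $\Lc$, and $\Delta\rightarrow0$
by Lemma \ref{l:continuity} and \eqref{eq:zigzag}.

In other words, given $\varepsilon>0$ there is $\delta_0>0$ such that
$|\Delta|<\varepsilon$ for every family with $\delta<\delta_0$. Splitting such a family
in two according to the sign of $F_\gamma(b_i)-F_\gamma(a_i)$, we get
$\sum_{i=1}^m|F_\gamma(b_i)-F_\gamma(a_i)|<2\varepsilon$.
\end{proof}

For $\lambda\in\R$ and $\gamma>0$, let
\begin{equation}\label{eq:D}
D(\lambda,\gamma)=\lim_{m\rightarrow\infty}
m\big(F_\gamma(\lambda+1/m)-F_\gamma(\lambda)\big)
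\end{equation}
if this sequence has a finite limit. At all other points of $\R\times\R_+$, let
$D(\lambda,\gamma)=0$. For $\gamma>0$ the difference quotients are continuous in
$\lambda$, so $D(\cdot,\gamma)$ is a Borel function. By Lemma \ref{l:ac}, it is locally
integrable and
\begin{equation}\label{eq:ftc}
F_\gamma(b)-F_\gamma(a)=\int_a^bD(\lambda,\gamma)\,d\lambda\qquad\text{for } a\leq b.
\end{equation}
The kernel is now defined on $\R\times\R_+$ by
\begin{equation}\label{eq:K}
K(\lambda,\gamma)=\eta(\lambda)+\gamma D(\lambda,\gamma).
\end{equation}

\section{Integral representation and final remarks}\label{s:representation}

It only remains to add up the contributions of the linear pieces.

\main*

\begin{proof}
Take $K$ as in \eqref{eq:K}; each $K(\cdot,\gamma)$ is a Borel function. Let
$f\in\mathcal L(S^1)$, and choose $0=t_0<t_1<\ldots<t_N=2\pi$ such that $f$ is affine
on each $I_j=[t_{j-1},t_j]$, with $|f'|=\gamma_j$ in its interior. If $\gamma_j>0$,
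then \eqref{eq:piece}, \eqref{eq:ftc} and the affine substitution $\lambda=f(t)$ give
$$
\Phi(f_{t_{j-1},t_j})=\int_{f(I_j)}D(\lambda,\gamma_j)\,d\lambda
=\int_{I_j}\gamma_jD(f(t),\gamma_j)\,dt,
$$
the integrals being absolutely convergent. If $\gamma_j=0$, all three terms vanish.
Summing over $j$ and using parts (iii) and (i) of Lemma \ref{l:Phi}, we obtain
$$
W(f)=\frac1{2\pi}\sum_{j=1}^N\Phi(f_{t_{j-1},t_j})
=\int_0^{2\pi}|f'(t)|\,D(f(t),|f'(t)|)\,dH^1(t).
$$
In view of \eqref{eq:W} and \eqref{eq:K}, this is the first formula of the theorem.
The second follows by applying the first to each $f_i$, because
$V(f_i)\rightarrow V(f)$.
\end{proof}

The joint measurability of the kernel is left open in \cite[Section 8]{CPTV2}. The
kernel \eqref{eq:K} is in fact a Borel function on $\R\times\R_+$. Indeed, the $m$-th
difference quotient in \eqref{eq:D} equals $m\Phi(r_\gamma^{\lambda,\lambda+1/m})$,
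which is a continuous function of $(\lambda,\gamma)\in\R\times(0,+\infty)$ by Lemma
\ref{l:continuity}.

We have not addressed the further question, also raised in \cite{CPTV2}, of whether the
first formula of Theorem \ref{t:main} can be made to hold on all of $\lip$. Let us also
note that the boundedness result and the control measures of \cite{CPTV2} concern
spheres of every dimension and are of independent interest. The present argument shows
that the representation on the circle does not depend on them.

\begin{thebibliography}{99}

\bibitem{CKP} A. Colesanti, J. Knoerr, D. Pagnini, \emph{The homogeneous decomposition
of dually translation invariant valuations on Lipschitz functions on the sphere},
arXiv:2401.05913.

\bibitem{CLM} A. Colesanti, M. Ludwig, F. Mussnig, \emph{Valuations on convex
functions}, Int. Math. Res. Not. IMRN (2019), no. 8, 2384--2410.

\bibitem{CPTV1} A. Colesanti, D. Pagnini, P. Tradacete, I. Villanueva, \emph{A class of
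invariant valuations on $\Lip$}, Adv. Math. 366 (2020), 107069.

\bibitem{CPTV2} A. Colesanti, D. Pagnini, P. Tradacete, I. Villanueva, \emph{Continuous
valuations on the space of Lipschitz functions on the sphere}, J. Funct. Anal. 280
(2021), no. 4, 108873. Section numbers refer to arXiv:2005.05419.

\bibitem{Hadwiger} H. Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und
Isoperimetrie}, Springer, Berlin, 1957.

\bibitem{Ludwig} M. Ludwig, \emph{Valuations on Sobolev spaces}, Amer. J. Math. 134
(2012), 827--842.

\bibitem{Ma} D. Ma, \emph{Real-valued valuations on Sobolev spaces}, Sci. China Math. 59
(2016), 921--934.

\bibitem{MM} M. Marcus, V. J. Mizel, \emph{A characterization of non-linear functionals
on $W_1^p$ possessing autonomous kernels. I}, Pacific J. Math. 65 (1976), no. 1.

\bibitem{Rudin} W. Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill, New
York, 1987.

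\bibitem{Schneider} R. Schneider, \emph{Convex bodies: the Brunn-Minkowski theory}, 2nd
expanded ed., Cambridge University Press, Cambridge, 2014.

\bibitem{TV} P. Tradacete, I. Villanueva, \emph{Valuations on Banach lattices}, Int.
Math. Res. Not. IMRN (2020), no. 1, 287--319.

\bibitem{Tsang} A. Tsang, \emph{Valuations on $L^p$-spaces}, Int. Math. Res. Not. IMRN
(2010), no. 20, 3993--4023.

\bibitem{Villanueva} I. Villanueva, \emph{Radial continuous rotation invariant
valuations on star bodies}, Adv. Math. 291 (2016), 961--981.

\end{thebibliography}

\end{document}
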